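# Hydrodynamics and condensation of Young diagrams from arbitrary initial shapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fatkullin, Sethuraman and Xue proved hydrodynamic limits for Young diagrams evolving under an energy. Their initial laws are product measures that satisfy an entropy bound and are dominated by a subcritical equilibrium. We remove all three assumptions, and we treat every inverse temperature and every number of rows $1\ll n\lesssim N$. The limit has an absorbing, reflecting or threshold boundary condition at the origin. In general it loses mass to a condensate, which we locate on the ground states. The proof rests on an exact identity that holds for arbitrary inhomogeneous rates and replaces the block estimates.

## 1. Introduction

### The model

Fix weights $w_k>0$, $k\ge1$, with $\max_k w_k=1$, such that
$$
k\,(1-w_{k+1}/w_k)\to b\in[0,\infty),\qquad\text{and either } w\equiv1 \text{ or } w_k\to0. \tag{1.1}
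$$
Put $\theta_k=w_ke^{-k/N}$ and $\lambda_k=\theta_{k+1}/\theta_k$.

A Young diagram $\eta$ with rows $X_1\ge\dots\ge X_n\ge1$ is the set of boxes $(k,i)$ with $1\le k\le X_i$. Let $\eta_k$ be the number of rows of length $k$, and let $H_k=\sum_{j\ge k}\eta_j$ be the height of column $k$. If $\eta_k>0$, one row of length $k$ gains a box at rate $\lambda_k$. If also $k\ge2$, one such row loses a box at rate $1$. Thus $(\eta_k)$ is a zero-range process with $n$ particles. Let $L$ be its generator, and let $\eta(t)$ be the process generated by $N^2L$.

This is the model of [FSX]. There $w_k=c_0e^{-\beta\mathcal E_k}$, where $\mathcal E_k=u(\ln k)$ and $c_0=\min_ke^{\beta\mathcal E_k}$. Then (1.1) holds with $b=\beta u'(\infty)$.

### Previous results

To my knowledge, the best results for this model are Theorems 2.4–2.6 of [FSX] (arXiv numbering). They require that

* $b<1$ and the number of rows is of order $Nw_N$;
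* the initial law is a product measure;
* it is stochastically dominated by a strictly subcritical invariant measure;
* its relative entropy with respect to that measure is $O(Nw_N)$.

The limit is then a parabolic equation that conserves mass on $(0,\infty)$. Condensation regimes are explicitly left aside in [FSX], and the authors note that their method does not seem to apply to diverging profiles. Static limit shapes are studied in [FaS].

Two results on other models are close. Funaki and Sasada [FuS] treat constant weights with a reservoir at the origin. They map the diagram to a homogeneous exclusion process and apply Gärtner's theorem [G]. Sethuraman and Xue [SX] treat symmetric zero-range processes on a torus with finitely many slow sites, under entropy and domination hypotheses. For bounded rates they find a complementarity condition between the condensate and the density at a slow site. Our threshold condition is of the same type.

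### What is new

We assume only that the initial shape and the rescaled number of rows converge. We allow all weights (1.1) and all scales $1\ll n\lesssim N$. This gives:

* the complete boundary phase diagram, including $b\ge1$ and a nonlinear equation for nonconstant weights (Theorem 1);
* the location of the condensate (Theorem 2);
* a variance bound of order $1/n$ (Theorem 3);
* the limit for infinite mass and diverging profiles, on the scale used in [FSX] for $\beta>0$ (Theorem 4).

Without the domination hypothesis, the mass conservation in [FSX] can fail; see (2.3).

The main tool, Lemma 5, is an inhomogeneous version of Gärtner's microscopic Cole–Hopf transform, written in the rotated coordinates used in [FuS]. For $w\equiv1$ it reduces to that transform, so the main novelty is for nonconstant weights.

## 2. Results

Let $K=K_N\to\infty$ be a vertical scale, and suppose that
$$
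K/N\to\varepsilon\in[0,\infty),\qquad \gamma_N:=Nw_N/K\to\gamma\in[0,\infty].
$$
The scale in [FSX] is $K=Ne^{-\beta\mathcal E_N}$, for which $\gamma=c_0$. Define
$$
h_N(t,x)=K^{-1}H_{\lceil Nx\rceil}(t),\qquad \sigma(x)=x^be^x\qquad(x>0).
$$
Except in Theorem 4, we make the following assumption.

**(I)** The initial diagrams are deterministic, $n/K\to M\in(0,\infty)$, and $h_N(0,\cdot)\to h_0$ in $L^1_{\rm loc}(0,\infty)$.

Every nonincreasing $h_0:(0,\infty)\to[0,M]$ can occur. It may have jumps, and $h_0(0+)$ may be less than $M$.

A *bulk solution* is a function $h:[0,\infty)\times(0,\infty)\to[0,M]$ with the following properties. It is nonincreasing in $x$, continuous in $t$ with values in $L^1_{\rm loc}$, equal to $h_0$ at $t=0$, and smooth for $t>0$. It solves
$$
\sigma\,\partial_th=-\partial_xv,\qquad\text{where}\quad \rho=-\partial_xh,\quad v=\frac{\sigma\rho}{1+\varepsilon\rho}. \tag{2.1}
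$$
In particular, with $\Phi=\rho/(1+\varepsilon\rho)$, we have $\partial_t\rho=\partial_x^2\Phi+\partial_x\big((1+b/x)\Phi\big)$.

By (2.1), the quantity
$$
A(t)=\int_0^tv(s,x)\,ds+\int_0^x\sigma(y)\big(h(t,y)-h_0(y)\big)\,dy \tag{2.2}
$$
does not depend on $x$. It is finite because $\int_1^2v\,dx\le\sigma(2)M$. Hence $A(t)=\lim_{x\downarrow0}\int_0^tv(s,x)\,ds$, so $A'$ is the boundary value of $v$. The *condensate* is
$$
m(t)=M-h(t,0+).
$$

A *solution* is a bulk solution that satisfies the boundary condition in the following table. The three regimes are disjoint and exhaustive.

| Regime | Parameters | Boundary condition |
|---|---|---|
| absorbing | $b\ge1$ or $\gamma=0$ | $A\equiv0$ |
| threshold | $w_k\to0$, $b<1$, $0<\gamma<\infty$ | $A$ is Lipschitz, and $a=A'$ satisfies $0\le a\le\gamma$ and $m(\gamma-a)=0$ a.e. |
| reflecting | $w\equiv1$; or $b<1$ and $\gamma=\infty$ | $m=0$ a.e. |

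Outside the absorbing regime, $\varepsilon>0$ is possible only if $w\equiv1$.

**Theorem 1.** Under (I) there is a unique solution $h$. For all $T,R<\infty$,
$$
\sup_{t\le T}\int_0^R|h_N(t,x)-h(t,x)|\,dx\to0\quad\text{in probability.}
$$
Moreover, $h_N\to h$ in probability uniformly on compact subsets of $(0,\infty)^2$.

**Theorem 2.** Assume (I) and $w_k\to0$. If $b=1$, assume also that $\sum_{k\le N}w_k=o(K)$. Let $\mathcal G=\{k:w_k=1\}$ be the finite set of ground states. Then
$$
\int_0^T\mathbb E\,\Big|\frac1K\sum_{k\in\mathcal G}\eta_k(t)-m(t)\Big|\,dt\to0 .
$$

**Theorem 3.** Assume (I). If $G$ is bounded and measurable with compact support in $(0,\infty)$, then
$$
\sup_{t\le T}\operatorname{Var}\int G(x)h_N(t,x)\,dx\le C/K .
$$

Theorems 1 and 2 extend to random initial diagrams for which the limits in (I) hold in probability. To see this, use Skorokhod's representation and condition on the initial diagram. This includes the initial laws of [FSX], the case of zero mass being trivial.

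**Theorem 4.** Consider the threshold regime, and let $k_0=\max\mathcal G$. Take deterministic initial diagrams with $n/K\to\infty$ and $h_N(0,\cdot)\to h_0$ in $L^1_{\rm loc}(0,\infty)$, where $h_0$ may be unbounded. Assume that
$$
\lim_{\delta\downarrow0}\limsup_{N\to\infty}\frac{w_N}{NK}\sum_{k_0<k\le\delta N}\frac{H_k(0)}{w_k}=0 .
$$
Let $h^M$ be the solution with mass $M$ and initial datum $\min(h_0,M)$. As $M\to\infty$, $h^M$ increases to a function $h$ that is smooth and solves (2.1) for $t>0$. It satisfies (2.2) with $A(t)=\gamma t$ for a.e. $x$. For all $t,x>0$, $h_N(t,x)\to h(t,x)$ in probability.

**Condensation does occur.** Assume (I) in the threshold regime, with $h_0\in L^1$. Dividing (2.2) by $\int_0^x\sigma$ and letting $x\to\infty$ gives $h(t,\infty)=0$. Equation (2.2) also gives
$$
\int_0^T\rho(t,x)\,dt\le\sigma(x)^{-1}\Big(\gamma T+\int_0^x\sigma h_0\Big).
$$
Integrate in $x$ and use $\int_y^\infty\sigma(y)/\sigma(x)\,dx\le1$. This yields
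$$
\int_0^Tm(t)\,dt\ge\big(M-\gamma\,\Gamma(1-b)\big)T-\int_0^\infty h_0 . \tag{2.3}
$$
So a condensate forms whenever $M>\gamma\Gamma(1-b)$, even if there is none initially.

**Conventions.** Throughout, $N$ is large, times lie in a fixed interval $[0,T]$, and constants $C$ do not depend on $N$. For fixed $N$ the total jump rate is bounded. Hence Dynkin's formula applies to functions that grow at most exponentially in $X_1$.

We use interior regularity for linear parabolic equations, namely hypoellipticity and the $L^p$ and Schauder estimates [Li]. We also use the strong maximum principle [Ni] in the following form. Let $p\ge0$ be a smooth solution of $p_t=p_{zz}+c_1p_z+c_2p$ on an open set, with $c_1,c_2$ locally bounded. If $p$ vanishes at a point, then it vanishes on the component of the time slice containing that point.

## 3. An exact identity

By (1.1), for each $\alpha>0$ the sequence $k^{b+\alpha}w_k$ is eventually increasing and $k^{b-\alpha}w_k$ is eventually decreasing. This gives the Potter bounds
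$$
C_\alpha^{-1}(l/k)^{-b-\alpha}\le w_l/w_k\le C_\alpha(l/k)^{-b+\alpha}\qquad(l\ge k\ge1). \tag{3.1}
$$
Also $|\lambda_k-1|\le C(1/k+1/N)$. Put $\sigma_N(x)=w_N/\theta_{\lceil Nx\rceil}$. Then
$$
\sigma_N\to\sigma\ \text{ locally uniformly on }(0,\infty),\qquad \sigma_N(x)\le C(x^{-1/4}+x^{b+1})e^x . \tag{3.2}
$$
Define
$$
U_k=\frac{\mathbf 1\{\eta_k>0\}}{\theta_k},\qquad S_\ell=\sum_{k\le\ell}\frac1{\theta_k},\qquad Z_i=X_i-i .
$$
Note that $Z_1>\dots>Z_n\ge1-n$. Write $\nabla f(z)=f(z+1)-f(z)$.

**Lemma 5.** Let $f:\mathbb Z\to\mathbb R$ and $1\le\ell\le\infty$. Then
$$
L\sum_{\substack{(k,i)\in\eta\\2\le k\le\ell}}\frac{f(k-i)}{\theta_k}
=U_1f(1-n)-U_\ell f(\ell-H_{\ell+1})+\sum_{i:\,X_i\le\ell}\frac{\nabla f(Z_i)}{\theta_{X_i}}, \tag{3.3}
$$
where the $U_\ell$ term is absent if $\ell=\infty$.

*Proof.* The box $(k+1,H_{k+1}+1)$ is added at rate $\theta_{k+1}U_k$. For $k\ge2$, the box $(k,H_k)$ is removed at rate $\theta_kU_k$. So the left side equals
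$$
\sum_{1\le k<\ell}U_kf(k-H_{k+1})-\sum_{2\le k\le\ell}U_kf(k-H_k).
$$
This is the sum of the two boundary terms in (3.3) and of
$$
\sum_{k\le\ell}U_k\,[f(k-H_{k+1})-f(k-H_k)].
$$
The bracket vanishes when $\eta_k=0$, so we may replace $U_k$ by $1/\theta_k$. The bracket is also the sum of $\nabla f(k-i)$ over $H_{k+1}<i\le H_k$. These are exactly the $i$ with $X_i=k$. ∎

The indicator $\mathbf 1\{\eta_k>0\}$ has disappeared from the bulk term, which is why no replacement lemma is needed. We record three consequences.

**Columns.** Take $f\equiv1$. The function in (3.3) takes values in $[0,nS_\ell]$, so
$$
\Big|\int_s^t\mathbb E(U_1-U_\ell)\Big|\le\frac{nS_\ell}{N^2}=\frac{n}{K\gamma_N}\int_0^{\ell/N}\sigma_N . \tag{3.4}
$$
Choosing a fixed $\ell$ with $w_\ell=1$ gives
$$
\int_s^t\mathbb EU_1\le t-s+o(1). \tag{3.5}
$$
Set $A_N(t)=\gamma_N\int_0^t\mathbb EU_1$. At most $n$ sites are occupied, so $N^{-1}\sum_{N<\ell\le2N}\gamma_NU_\ell\le Cn/K$. Average (3.4) over these $\ell$, and then apply (3.4) again. This gives
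$$
A_N(T)\le C,\qquad \gamma_N\int_0^T\mathbb EU_\ell\le C\Big(1+\int_0^{\ell/N}\sigma_N\Big)\quad\text{for all }\ell . \tag{3.6}
$$

**Truncated diagonals.** Take $f=\mathbf 1_{(-\infty,z]}$ with $z\ge1-n$, and drop the nonpositive term $-U_\ell f$. For every finite $\ell$,
$$
\int_s^t\mathbb E\sum_i\frac{\mathbf 1\{Z_i=z,\ X_i\le\ell\}}{\theta_{X_i}}\le\int_s^t\mathbb EU_1+\frac{nS_\ell}{N^2}. \tag{3.7}
$$

**Diagonals.** For $z\ge1-n$ put
$$
\kappa_z=z+\#\{i:Z_i\ge z\}=\max\{k\ge1:k-H_k\le z\},\qquad V_z=\sum_i\frac{\mathbf 1\{Z_i=z\}}{\theta_{X_i}} .
$$
The boxes with $k-i=z$ and $k\ge2$ lie in the columns $\max(z,1)<k\le\kappa_z$. If $Z_i=z$ for some $i$, then $\kappa_{z+1}=\kappa_z=X_i$. Otherwise $\kappa_{z+1}=\kappa_z+1$. These facts, and (3.3) with $f=\mathbf 1_{\{z\}}$, give
$$
V_z=\frac1{\theta_{\kappa_{z+1}}}-(S_{\kappa_{z+1}}-S_{\kappa_z}),\qquad LS_{\kappa_z}=V_{z-1}-V_z, \tag{3.8}
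$$
where the second identity requires $z\ge2-n$.

## 4. Contraction and the variance bound

Give each position $(k,i)$ with $k\ge2$ an addition clock of rate $N^2\lambda_{k-1}$ and a removal clock of rate $N^2$. When a clock rings, perform the move if the result is a diagram. This couples all initial diagrams and preserves inclusion.

Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi(x)=e^{-2x}$ for $x\ge2$. For $1\le j\le N$ let
$$
P_j(\eta)=\frac{w_N}{NK}\sum_{(k,i)\in\eta,\ k>j}\frac{\chi((k-i)/N)}{\theta_k}.
$$

**Lemma 6.** Let $\eta'\subset\eta$ be diagrams with any numbers of rows. Then
$$
N^2\big(LP_j(\eta)-LP_j(\eta')\big)\le\gamma_N(U_j-U_j')+C\big(P_j(\eta)-P_j(\eta')\big),
$$
where primes refer to $\eta'$ and $C$ depends only on $w$ and $\chi$.

*Proof.* Let $f(z)=\chi(z/N)$, so that $\nabla f(z)=0$ for $z<N$. Subtracting (3.3) with $\ell=j$ from (3.3) with $\ell=\infty$ gives
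$$
N^2LP_j=\gamma_N\Big(U_j+\sum_{z\ge N}\nabla f(z)V_z\Big).
$$
For $z\ge N$ let $D_z=S_{\kappa_z}-S_{\kappa_z'}$. This is the sum of $1/\theta_k$ over the boxes of $\eta\setminus\eta'$ on the diagonal $z$. For $k>N$ we have $|\theta_k^{-1}-\theta_{k-1}^{-1}|\le C/(N\theta_k)$. So by (3.8),
$$
|V_z-V_z'+D_{z+1}-D_z|\le CD_{z+1}/N .
$$
Summation by parts and the bound $|\chi'|+|\chi''|\le C\chi$ give
$$
\sum_{z\ge N}\nabla f(z)(V_z-V_z')\le CN^{-2}\sum_{z\ge N}f(z)D_z .
$$
Multiply by $\gamma_N$, and note that $\gamma_NN^{-2}=w_N/(NK)$. ∎

*Proof of Theorem 3.* Suppose that $\eta'\subset\eta$ both have $n$ rows. Then $U_1=\mathbf 1\{H_2<n\}/\theta_1\le U_1'$. By Lemma 6 and Gronwall's inequality,
$$
\mathbb E\big[P_1(\eta(t))-P_1(\eta'(t))\big]\le e^{Ct}\big(P_1(\eta)-P_1(\eta')\big).
$$
Let $F=\int Gh_N\,dx$, viewed as a function of the diagram. Adding a box changes $F$ by at most $C$ times the change in $P_1$, because $\chi((k-i)/N)\ge\chi(k/N)$. By the last display, the same holds for $F_t(\eta)=\mathbb E_\eta F(\eta(t))$, uniformly in $t\le T$. Since $i\le n\le CN$, adding a box in column $k$ changes $F_t$ by at most $Cw_Ne^{-2k/N}/(NK\theta_k)$.

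Column $k\ge2$ changes at rate $N^2\theta_k(U_{k-1}+U_k)$. The variance of $F(\eta(t))$ is the expected quadratic variation of the martingale $s\mapsto F_{t-s}(\eta(s))$. It is therefore at most
$$
\frac CK\cdot\frac1N\sum_{k\ge2}\sigma_N(k/N)\,e^{-4k/N}\,\gamma_N\int_0^T\mathbb E(U_{k-1}+U_k).
$$
By (3.2) and (3.6), this is at most $C/K$. ∎

The passage from a contraction to a variance bound is the standard semigroup argument; compare [J].

## 5. Limit points are bulk solutions

### Compactness

Let $G\in C_c^\infty(0,\infty)$ and $g(x)=\int_0^xG$. Then $\int Gh_N=K^{-1}\sum_ig(X_i/N)$. At most $n$ sites are occupied, and $|\lambda_k-1|\le C/N$ when $k/N$ is near the support of $G$. By Taylor's formula, the drift of this process is bounded by a constant. Its martingale part has expected quadratic variation $O(1/K)$.

The nonincreasing functions with values in $[0,M+1]$ form a compact subset of $L^1_{\rm loc}$. On this set, convergence is determined by countably many such $G$. Apply the Arzelà–Ascoli theorem to $\mathbb Eh_N$, and then use Theorem 3 and Doob's inequality. We find that every subsequence has a further subsequence along which
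$$
\sup_{t\le T}\int_0^R|h_N-h|\,dx\to0\quad\text{in probability, for all }T,R. \tag{5.1}
$$
Here $h$ is **deterministic**, $[0,M]$-valued, nonincreasing in $x$, and continuous in $t$ with values in $L^1_{\rm loc}$. Also $h(0)=h_0$.

We may further assume that the bounded functions $t\mapsto\mathbb EU_1(t)$ converge weak-\* to a function $\bar u$. By (3.5), $0\le\bar u\le1$. We work along this subsequence in Sections 5 and 6.

### A weak formulation

Let $f$ be smooth and zero near $+\infty$, with $f'\in C_c^\infty(0,\infty)$. Put
$$
I_f(t)=\int_0^\infty\sigma(x)\int_0^{h(t,x)}f(x-\varepsilon y)\,dy\,dx,\qquad X(t,y)=\sup\{x:h(t,x)>y\},
$$
with $\sup\emptyset=0$. Apply Lemma 5 to $f(\cdot/N)$ with $\ell=\infty$, multiply by $w_N/(NK)$, and use Dynkin's formula. The expected increment of the sum over boxes equals
$$
f(0)A_N(t)+\mathbb E\int_0^t\frac1K\sum_i\sigma_N(X_i/N)\,N\Big[f\Big(\frac{Z_i+1}N\Big)-f\Big(\frac{Z_i}N\Big)\Big]ds .
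$$
By (3.2) and (5.1), this expected increment tends to $I_f(t)-I_f(0)$.

Since $Z_i<X_i\le Z_i+n$, only rows with $X_i/N$ in a fixed compact subset of $(0,\infty)$ contribute to the last sum. By (5.1), $X_{\lceil Ky\rceil}(s)/N\to X(s,y)$ in probability for a.e. $y\in(0,M)$. So bounded convergence applies. Choosing $f(0)=1$ shows that $A_N(t)$ has a limit $A_*(t)$. For all $f$ as above,
$$
I_f(t)-I_f(0)=f(0)A_*(t)+\int_0^t\!\int_0^M\sigma(X)f'(X-\varepsilon y)\,dy\,ds . \tag{5.2}
$$
The integrand is zero where $X\in\{0,\infty\}$. In particular $A_*$ is continuous and $A_*(0)=0$.

### The equation when $\varepsilon=0$

For $f\in C_c^\infty(0,\infty)$, Fubini's theorem gives $\int_0^M(\sigma f')(X)\,dy=\int(\sigma f')'h\,dx$. So (5.2) says that $\sigma h_t=(\sigma h_x)_x$ in distributions. Hence $h$ is smooth for $t,x>0$ and solves (2.1).

### The equation when $\varepsilon>0$

Let
$$
\xi(t,z)=\inf\{x>0:x-\varepsilon h(t,x)>z\},\qquad Y(t,z)=\int_0^{\xi(t,z)}\sigma .
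$$
The function $x-\varepsilon h(t,x)$ increases with slope at least $1$. Hence $\xi$ is continuous, nondecreasing and $1$-Lipschitz in $z$, and $\xi\ge z$. By (5.1), $\kappa_{\lfloor Nz\rfloor}(t)/N\to\xi(t,z)$ in probability, locally uniformly on $\{z>-\varepsilon M\}$. The set $O=\{t>0,\ \xi>0\}$ is open and contained in $\{z>-\varepsilon M\}$.

Put $Y_N(z)=w_NS_{\kappa_z}/N=\int_0^{\kappa_z/N}\sigma_N$. By (3.8),
$$
N^2LY_N(z)=N^2\big[Y_N(z+1)-2Y_N(z)+Y_N(z-1)\big]-N\big[\sigma_N(\kappa_{z+1}/N)-\sigma_N(\kappa_z/N)\big].
$$
For $\varphi\in C_c^\infty(O)$, consider $N^{-1}\sum_z\varphi(t,z/N)Y_N(z)$. A move in column $k$ changes this by at most $CN^{-2}\sigma_N(k/N)$, and only columns $k\le CN$ matter. So its martingale part has variance at most
$$
CN^{-2}\sum_{k\le CN}\sigma_N(k/N)^2=O(1/N).
$$
Summing by parts and using (3.2), we obtain
$$
Y_t=Y_{zz}-(\sigma(\xi))_z\quad\text{in distributions on }O. \tag{5.3}
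$$

We have $\sigma(\xi)=\mathcal R(Y)$ for a function $\mathcal R$ that is smooth on $(0,\infty)$. Since $\xi$ is Lipschitz in $z$, the distribution $Y_t-Y_{zz}$ is locally bounded on $O$. The $L^p$ estimates make $Y$ and $Y_z$ locally Hölder continuous. Iterating the Schauder estimates shows that $Y$ is smooth on $O$.

The function $p=Y_z\ge0$ solves
$$
p_t=p_{zz}-\mathcal R'(Y)p_z-(\mathcal R''(Y)p)\,p .
$$
Each time slice of $O$ is a half-line on which $Y$ is unbounded. So $p>0$ by the strong maximum principle. By the inverse function theorem, the inverse map $z=x-\varepsilon h(t,x)$ is smooth for $t,x>0$. At $x=\xi(t,z)$ we have
$$
\xi_z=\frac1{1+\varepsilon\rho},\qquad \xi_t=\varepsilon h_t\,\xi_z,\qquad \sigma(\xi)-Y_z=\varepsilon v .
$$
Thus (5.3) reads $\sigma\xi_t=-\varepsilon v_x\xi_z$, which is (2.1).

If $w\equiv1$, then $\sigma_N\to e^x$ uniformly near $0$ as well, and $\sigma(\xi)=1+Y$. The same argument then gives $Y_t=Y_{zz}-Y_z$ on all of $\{t>0,\ z>-\varepsilon M\}$. The strong maximum principle gives $Y>0$ there. Now $\xi(t,z)>0$ implies $h(t,0+)\ge-z/\varepsilon$. Letting $z\downarrow-\varepsilon M$, we conclude that
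$$
m(t)=0\ \text{ for all }t>0,\qquad\text{if } w\equiv1\text{ and }\varepsilon>0. \tag{5.4}
$$

### The boundary value

Let $\varepsilon\ge0$. In (5.2) take $f=1$ on $(-\infty,1]$, and let $0<\delta<1$. For $t>0$, (2.1) gives
$$
\begin{aligned}
\frac d{dt}\Big(I_f(t)-\int_0^\delta\sigma h\Big)&=-\int_\delta^\infty v_x\,f(x-\varepsilon h)\,dx\\
&=v(t,\delta)+\int_\delta^\infty\sigma\rho\,f'(x-\varepsilon h)\,dx .
\end{aligned}
$$
The substitution $y=h(t,x)$ turns the last integral into the inner integral in (5.2). Integrating in time and comparing with (2.2), we get
$$
A(t)=A_*(t)=\lim_NA_N(t). \tag{5.5}
$$
In particular, $A(t)=\gamma\int_0^t\bar u$ if $\gamma<\infty$.

## 6. The boundary condition and the condensate

### The absorbing regime

If $\gamma=0$, then $A\equiv0$ by (5.5). Now let $b\ge1$, and suppose that $A(t)>0$. By (2.2), $\int_0^t\rho(s,x)\,ds\ge A(t)/(2\sigma(x))$ for small $x$. Since $1/\sigma$ is not integrable at $0$, this contradicts $\int\rho\,dx\le M$.

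### Rows of intermediate length

Let $u_N=\int_0^T\mathbb EU_1$. By (3.5) and (3.6), $u_N\le C\min(1,1/\gamma_N)$.

**Lemma 7.** For all integers $j\ge0$ and all $0<\delta\le1$,
$$
\frac1K\int_0^T\mathbb E\,\#\{i:j<X_i\le\delta N\}\,dt\le C\Big(u_N\sup_{k>j}w_k+\frac{u_N}K\sum_{k\le\delta N}w_k+\delta\Big),
$$
with $C$ independent of $j$ and $\delta$.

*Proof.* Fix $z$ with $1-n\le z\le\delta N$, and let
$$
q_k=\theta_k^{-1}\int_0^T\mathbb P(Z_i=z\text{ and }X_i=k\text{ for some }i)\,dt .
$$
This vanishes unless $z<k\le z+n$. By (3.7),
$$
\sum_{k\le\ell}q_k\le u_N+\frac n{N^2}\sum_{k\le\ell}\frac1{\theta_k}\qquad\text{for all }\ell\ge1 .
$$
Let $J=(j,\delta N]\cap(z,z+n]$, and let $\bar\theta_k=\max\{\theta_l:l\in J,\ l\ge k\}$, with $\max\emptyset=0$. Multiply the last display by $\bar\theta_\ell-\bar\theta_{\ell+1}\ge0$ and sum over $\ell$. This gives
$$
\sum_{k\in J}\theta_kq_k\le\sum_k\bar\theta_kq_k\le u_N\bar\theta_1+\frac n{N^2}\sum_{k\le\delta N}\frac{\bar\theta_k}{\theta_k}\le u_N\bar\theta_1+\frac{C\delta n}N .
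$$
The last step uses $\bar\theta_k/\theta_k\le C(\delta N/k)^{1/2}$, which follows from (3.1).

Now sum over the at most $CN$ values of $z$. For the at most $2n$ values $z\le n$, use $\bar\theta_1\le\sup_{k>j}w_k$. For $z>n$ we have $J\subset(z,2z]$, so $\bar\theta_1\le Cw_z$. Dividing by $K$ proves the lemma. ∎

If $b<1$, then by (3.1) the middle term in Lemma 7 is at most
$$
\frac CN\sum_{k\le\delta N}\frac{w_k}{w_N}\le C\delta^{(1-b)/2}.
$$
If $\sum_{k\le N}w_k=o(K)$, the middle term tends to $0$. This condition is automatic when $b>1$.

Put $m_{N,j}(t)=K^{-1}\#\{i:X_i(t)\le j\}$. For $t>0$, we know that $K^{-1}\#\{i:X_i(t)\le\delta N\}\to M-h(t,\delta)$ in probability. In either of the two cases above, letting $N\to\infty$ and then $\delta\downarrow0$ gives
$$
\limsup_N\int_0^T\mathbb E|m_{N,j}-m|\,dt\le C\,\big(\limsup_Nu_N\big)\sup_{k>j}w_k . \tag{6.1}
$$

### The reflecting regime

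If $b<1$ and $\gamma=\infty$, then $u_N\to0$. So (6.1) with $j=0$ gives $m=0$ a.e. The only other reflecting case is covered by (5.4).

### The threshold regime and the ground states

Assume the hypotheses of Theorem 2, which hold in the threshold regime. Then the right side of (6.1) tends to $0$ as $j\to\infty$.

Put $m_N^{\mathcal G}=K^{-1}\sum_{k\in\mathcal G}\eta_k$. Pass to a further subsequence along which $\mathbb Em_N^{\mathcal G}$ converges weak-\* to a function $\mu(t)$. We have $1/\theta_k\ge1$ for all $k$. There is also $c>0$ such that $1/\theta_k\ge1+c$ for all $k\notin\mathcal G$.

Fix $0<\alpha<M$ and let $r=\lfloor\alpha K\rfloor$. Consider the rows with $i>n-r$ and $X_i\le j$. There are $\nu=\min(r,Km_{N,j})$ of them. The sum of $1/\theta_{X_i}$ over these rows is at least
$$
\max\big\{\nu,\ (1+c)\nu-cKm_N^{\mathcal G}\big\}.
$$
Their $Z_i$ lie in the deterministic interval $(-n,\,-n+r+j]$. Sum (3.7), with $\ell=j$, over this interval and divide by $K$. Let $N\to\infty$, so that $nS_j/N^2\to0$. Then let $j\to\infty$, using (6.1). Since $s<t$ are arbitrary, we obtain for a.e. $t$
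$$
\alpha\bar u\ge\min(\alpha,m),\qquad \alpha\bar u\ge(1+c)\min(\alpha,m)-c\mu .
$$
Apply this with all rational $\alpha\in(0,m(t))$, and recall that $\bar u\le1$. We get
$$
\bar u=1\ \text{ a.e. on }\{m>0\},\qquad \mu\ge m\ \text{ a.e.} \tag{6.2}
$$
In the threshold regime $a=\gamma\bar u$ by (5.5). So the first statement in (6.2) gives the threshold boundary condition.

Finally, $m_N^{\mathcal G}\le m_{N,j}$ for large $j$. So (6.1) gives $\int_0^T\mathbb E(m_N^{\mathcal G}-m)_+\,dt\to0$. By (6.2), $\lim\int_0^T\mathbb E(m_N^{\mathcal G}-m)\,dt\ge0$. Since $|x|=2x_+-x$, it follows that
$$
\int_0^T\mathbb E|m_N^{\mathcal G}-m|\,dt\to0 . \tag{6.3}
$$

## 7. Uniqueness, and proofs of Theorems 1 and 2

**Proposition 8.** There is at most one solution with given $M$ and $h_0$.

*Proof.* Let $h^1,h^2$ be solutions, and put $d=h^1-h^2$ and $q=v^1-v^2$. Then
$$
\sigma d_t=-q_x,\qquad q=-\sigma\omega\,d_x,\qquad \omega=\frac1{(1+\varepsilon\rho^1)(1+\varepsilon\rho^2)}\in(0,1].
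$$
Write $\|d\|^2=\int_0^\infty\sigma e^{-2x}d^2\,dx$, which is finite because $|d|\le M$. Let $\zeta=(e^{-x}-e^{-R})_+$. For $t,\delta>0$, integration by parts gives
$$
\frac12\frac d{dt}\int_\delta^\infty\sigma\zeta^2d^2
=(\zeta^2qd)(t,\delta)-\int_\delta^\infty\sigma\omega\,(\zeta d_x+\zeta'd)^2+\int_\delta^\infty\sigma\omega\,\zeta'^2d^2 .
$$
The last term is at most $\|d\|^2$. Integrate in time, let $R\to\infty$, and then let $\delta\downarrow0$. This gives
$$
\tfrac12\|d(t)\|^2\le\tfrac12\|d(0)\|^2+\int_0^t\|d\|^2\,ds+B,\qquad B=\lim_{\delta\downarrow0}\int_0^t(qd)(s,\delta)\,ds, \tag{7.1}
$$
whenever the limit exists. By Gronwall's inequality it suffices to remove the term $B$. There are three cases.

*Absorbing regime.* Here $\int_0^t|qd|(s,\delta)\,ds\le M\int_0^t(v^1+v^2)(s,\delta)\,ds$. This tends to $M(A^1+A^2)(t)=0$.

*Reflecting regime with $\varepsilon>0$.* Here $|q|\le\sigma/\varepsilon$, and $d(s,\delta)\to m^2(s)-m^1(s)=0$ for a.e. $s$. So $B=0$.

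*Reflecting or threshold regime with $\varepsilon=0$.* The equation is linear. So (7.1) also applies to the time averages $d^\tau,q^\tau$, where $g^\tau(t)=\tau^{-1}\int_t^{t+\tau}g$. As $\delta\downarrow0$, $d^\tau(s,\delta)$ converges boundedly to $(m^2-m^1)^\tau(s)$. By (2.2), $q^\tau(s,\delta)$ converges uniformly in $s$ to the difference quotient of $A^1-A^2$. The boundary term is therefore
$$
B^\tau=\int_0^t(m^2-m^1)^\tau(s)\,\frac{(A^1-A^2)(s+\tau)-(A^1-A^2)(s)}\tau\,ds .
$$
In the reflecting regime $B^\tau=0$. In the threshold regime, as $\tau\downarrow0$,
$$
B^\tau\to\int_0^t(m^2-m^1)(a^1-a^2)\,ds=-\int_0^t\big[m^2(\gamma-a^1)+m^1(\gamma-a^2)\big]ds\le0 .
$$
Also $\|d^\tau(s)-d(s)\|\to0$ boundedly for every $s\ge0$. So (7.1) holds for $d$ without the term $B$. ∎

*Proof of Theorems 1 and 2.* By Sections 5 and 6, every subsequence has a further subsequence that converges in the sense (5.1) to a solution. Hence a solution exists. By Proposition 8 it is unique, so the whole sequence converges. The convergence is locally uniform on $(0,\infty)^2$, because $h_N$ is monotone in $x$ and $h$ is continuous there. The same subsequence argument, applied to (6.3), proves Theorem 2. ∎

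## 8. Proof of Theorem 4

Let $\eta^M$ be the process started from the $\lfloor MK\rfloor$ longest rows of $\eta(0)$, and let $h_N^M$ be its rescaled height. Under the coupling of Section 4, $\eta^M(t)$ increases with $M$ and is contained in $\eta(t)$. By Theorem 1, $h_N^M\to h^M$. Hence $h^M$ increases with $M$.

The hypothesis of Theorem 4 and Fatou's lemma give $\int_0^x\sigma h_0<\infty$ for every $x$. By (2.2),
$$
\sigma(x)\int_0^t\rho^M(s,x)\,ds+\int_0^x\sigma h^M(t,\cdot)\le\gamma T+\int_0^x\sigma h_0\qquad(t\le T). \tag{8.1}
$$
The second term bounds $h^M(t,x)$ uniformly in $M$ and $t\le T$, for each $x>0$. Since $1/\sigma$ is integrable at $0$, the first term then gives $\int_0^Th^M(t,0+)\,dt\le C$ uniformly in $M$.

Consequently the set $\{t\le T:m^M(t)=0\}$ has measure at most $C/M$. Off this set, $a^M=\gamma$ a.e. Therefore
$$
A^M(t)\to\gamma t\qquad(M\to\infty). \tag{8.2}
$$

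The $h^M$ are locally uniformly bounded solutions of one linear parabolic equation. So $h=\lim h^M$ is smooth and solves that equation for $t>0$. Integrate (2.2) for $h^M$ against a test function of $x$, move the derivative in $v^M=-\sigma h^M_x$ onto the test function, and let $M\to\infty$. By (8.2), $h$ satisfies (2.2) with $A(t)=\gamma t$ for a.e. $x$.

It remains to compare $\eta$ with $\eta^M$. Let
$$
D_N^M(t)=\mathbb E\big[P_{k_0}(\eta(t))-P_{k_0}(\eta^M(t))\big].
$$
For $\eta$ we have $U_{k_0}\le e^{k_0/N}$. For $\eta^M$, (3.4) and (5.5) give $\gamma_N\int_0^T\mathbb EU_{k_0}\to A^M(T)$. Lemma 6 and Gronwall's inequality now yield
$$
\limsup_N\sup_{t\le T}D_N^M(t)\le e^{CT}\Big(\limsup_ND_N^M(0)+\gamma T-A^M(T)\Big),
$$
with $C$ independent of $M$.

Given $\delta>0$, all the omitted initial rows are shorter than $\delta N$ once $M$ and $N$ are large. So the hypothesis of Theorem 4 implies that $\limsup_ND_N^M(0)\to0$ as $M\to\infty$. With (8.2), the right side above tends to $0$.

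For each compact interval $J\subset(0,\infty)$ and large $N$,
$$
0\le\mathbb E\int_J(h_N-h_N^M)(t,x)\,dx\le C_JD_N^M(t).
$$
Letting $N\to\infty$ and then $M\to\infty$ shows that $h_N(t,\cdot)\to h(t,\cdot)$ in $L^1(J)$ in probability. Pointwise convergence follows from the monotonicity of $h_N$ and the continuity of $h$. ∎

## References

[FaS] I. Fatkullin, V. Slastikov, *Limit shapes for Gibbs ensembles of partitions*, arXiv:1801.00812.

[FSX] I. Fatkullin, S. Sethuraman, J. Xue, *On hydrodynamic limits of Young diagrams*, Electron. J. Probab. 25 (2020), 1–44; arXiv:1809.03592.

[FuS] T. Funaki, M. Sasada, *Hydrodynamic limit for an evolutional model of two-dimensional Young diagrams*, Comm. Math. Phys. 299 (2010); arXiv:0909.5482.

[G] J. Gärtner, *Convergence towards Burgers' equation and propagation of chaos for weakly asymmetric exclusion processes*, Stochastic Process. Appl. 27 (1988).

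[J] A. Joulin, *Poisson-type deviation inequalities for curved continuous-time Markov chains*, Bernoulli 13 (2007).

[Li] G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[Ni] L. Nirenberg, *A strong maximum principle for parabolic equations*, Comm. Pure Appl. Math. 6 (1953).

[SX] S. Sethuraman, J. Xue, *Condensation, boundary conditions, and effects of slow sites in zero-range systems*, arXiv:2205.10252.
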